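# Insertion Heuristics and 2-Opt Have Ratio Θ(log n / log log n) in Euclidean Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** An insertion heuristic builds a travelling salesman tour by taking $n$ points in some order and adding each one where it lengthens the current tour least. It has been known since 1977 that every order gives an $O(\log n)$-approximation, and since 1994 that a ratio of $\Omega(\log n/\log\log n)$ occurs in the Euclidean plane. We close this gap: in Euclidean space, every order gives an $O(\log n/\log\log n)$-approximation, with a constant independent of the dimension. The same method gives an $O(\log n/\log\log n)$ bound for 2-Opt in every metric space of bounded doubling dimension. This bound is also tight, and was previously known only in the plane.

## 1. Introduction

Two of the simplest ways to find a short travelling salesman tour are to grow it and to repair it. An *insertion heuristic* grows a tour one point at a time, placing each new point at its cheapest position. Nearest, farthest and random insertion differ only in the order in which they take the points. The *2-Opt heuristic* repairs a tour by exchanging two edges for two others for as long as this shortens it.

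For points in $\mathbb R^d$, with $d$ fixed, both methods return a tour of length $O(\log n)\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the length of a shortest tour. The two proofs follow the same pattern. They sort the insertion costs, or the edge lengths, into $\log n$ classes of ratio $2$, and show that each class contributes $O(\mathrm{OPT})$. In both cases the worst known examples reach only $\log n/\log\log n$.

A single class can really contribute $\Omega(\mathrm{OPT})$. So the question is whether most classes can do so simultaneously. We show that they cannot.

**Related work.** Rosenkrantz, Stearns and Lewis [12] proved that every insertion order has ratio at most $\lceil\log_2 n\rceil+1$ in every metric space. Bafna, Kalyanasundaram and Pruhs [2] and Azar [1] constructed, for infinitely many $n$, point sets in the Euclidean plane and orders of ratio $\Omega(\log n/\log\log n)$. To our knowledge, no $o(\log n)$ bound valid for all orders was known, even in the plane.

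For 2-Opt, Chandra, Karloff and Tovey [5] proved an $O(\log n)$ bound in normed spaces of fixed dimension. They also gave, for infinitely many $n$, 2-optimal tours of ratio $\Omega(\log n/\log\log n)$ in the Euclidean plane. Brodowsky, Hougardy and Zhong [4] proved the matching upper bound in the plane. Their proof relies on planarity and leaves dimensions $d\ge3$ open. In general metric spaces the ratio of 2-Opt can be $\sqrt{n/2}$ [9].

Our method has a parallel in graph encoding. Crespelle, Le, Perrot and Phan [7] lowered the upper bound on the linearity of cographs from $O(\log n)$ to $O(\log n/\log\log n)$ by an argument in two parts. First, they use a *factorial rank*, whose arity grows with the rank, so that only $O(\log n/\log\log n)$ ranks occur. Second, they show that each rank has constant cost despite its large arity. The top part of their tree splits into few monotone paths, and a linear order along each path serves everything that hangs from it. Our proof has analogues of both parts, with a short tree near the points in place of the cotree.

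Two geometric ideas are borrowed. That a short connected set is nearly straight at most places and scales is the content of Jones's travelling salesman theorem [10] and its extensions [8, 11, 13]. Our Lemma 1 is a weak statement of this kind. We prove it directly, because we need arbitrary norms and must count points at a finer scale than the one at which straightness is measured. Its proof charges branchings and shortcuts to a potential that decreases with the scale, as in the analysis of light spanners [3, 6].

**Our results.** Theorem 1 states that every insertion tour in Euclidean space has length $O(\log n/\log\log n)\cdot\mathrm{OPT}$, uniformly in the dimension. Theorem 2 gives the same bound for 2-optimal tours in spaces of bounded doubling dimension, which include $\mathbb R^d$ with any norm. Both bounds are tight in Euclidean $\mathbb R^d$ for every fixed $d\ge2$. The upper bounds are proved from scratch, and earlier results are needed only for tightness.

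**Outline of the paper.** Section 2 defines the heuristics and the ranks. Section 3 shows that one rank contributes $O(\mathrm{OPT})$ to the tour, up to error terms. Section 4 sums these bounds, and Section 5 lists questions that remain open.

## 2. Preliminaries

Throughout, $X$ is a set of $n$ points in a finite-dimensional normed space $E$, and $|xy|$ is the distance from $x$ to $y$. This covers all finite metric spaces, since they embed isometrically in $\ell_\infty^n$. Logarithms are in base $2$. We assume that $n$ exceeds a suitable absolute constant. Unless stated otherwise, constants in $O(\cdot)$ are absolute.

Let $W$ be the length of a minimum spanning tree of $X$, and let $\Gamma\subseteq E$ be the union of its edges, drawn as segments. The set $\Gamma$ is connected and contains $X$. We have $W\le\mathrm{OPT}\le2W$, and all distances in $X$ are at most $W$.

A set is *$s$-separated* if its points are at mutual distance more than $s$. Shortcutting an optimal tour gives the following.

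**Remark 1.** For $0<s\le W$, an $s$-separated subset of $X$ has at most $2W/s$ points.

### 2.1 Insertion tours

**Definition 1 (Insertion tour).** Fix an order on $X$ and start with a loop of length $0$ at the first point. Each later point $p$ selects an edge $ab$ of the current tour minimising $|ap|+|pb|-|ab|$, with ties broken arbitrarily, and replaces it by $ap$ and $pb$. The minimum is the *cost* $c(p)$, and the first point has cost $0$. The final tour is an *insertion tour*.

The length of this tour is $\sum_p c(p)$. We call $ap$ and $pb$ the *children* of $ab$. Regarding parallel edges as distinct, all edges ever created thus form a rooted binary tree. We write $e_p=pa_p$ for a shorter one of the two edges created by $p$, and $m(p)$ for its length. Put $r(p)=c(p)/2$.

A point can always be inserted into an edge incident with any given earlier point. The triangle inequality therefore gives the following fact from [12].

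**Remark 2.** If $q$ is earlier than $p$, then $|pq|\ge r(p)$. In particular $r(p)\le m(p)\le W$.

### 2.2 2-optimal tours

**Definition 2 (2-optimal tour).** An oriented tour is *2-optimal* if any two distinct edges $(a,b)$ and $(a',b')$ satisfy
$$|ab|+|a'b'|\le|aa'|+|bb'|.$$

These are the tours at which 2-Opt stops. We say that $X$ has *doubling constant* $D$ if each ball of $X$ can be covered by $D$ balls of $X$ of half its radius. A volume argument allows $D=5^d$ in any $d$-dimensional normed space.

### 2.3 Ranks

Set
$$N=\log n,\qquad K=N^{1/5},\qquad h=\lceil 5N/\log N\rceil,\qquad \rho_i=W/K^i\quad(i\in\mathbb Z).$$

**Definition 3 (Rank).** For $0\le i<h$, a number has *rank* $i$ if it lies in $(\rho_{i+1},\rho_i]$. The *range* of rank $i$ is the larger interval $(\rho_{i+10},\rho_{i-10}]=(\rho_i/N^2,\ N^2\rho_i]$.

As with the factorial rank of [7], the arity $K$ grows polynomially with the number $h$ of ranks. Every number lies in at most $20$ ranges. Since $K^h\ge n$, a number in $[0,W]$ that has no rank is at most $W/n$.

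## 3. Length of a tour and ranks of its distances

We first show that, at a given scale, most points hang from a few nearly straight paths of a tree. We then use the linear order along these paths to bound the contribution of a whole rank at once.

### 3.1 Cores and flat points

A *metric tree* is a finite tree whose edges are real intervals, possibly reduced to one point. We write $d_T$ for its distance and $|T|$ for its total length.

**Definition 4 (Core).** An *$\varepsilon$-core* is a metric tree $T$ with a $1$-Lipschitz map $g:T\to E$ such that every point of $\Gamma$ is within $\varepsilon$ of $g(T)$. Let $\Phi(\varepsilon)$ be the infimum of $|T|$ over all $\varepsilon$-cores.

The function $\Phi$ is non-increasing, and $0\le\Phi\le W$ because the minimum spanning tree is a core. Put $\Delta_i=\Phi(\rho_{i+10})-\Phi(\rho_{i-10})$. By telescoping,
$$\sum_{i=0}^{h-1}\Delta_i\le20W. \tag{1}$$

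**Definition 5 (Flat point).** A point $x\in\Gamma$ is *$(\sigma,\eta)$-flat* if there is a real function $f$ on $\{y\in\Gamma:|xy|\le\sigma\}$ such that $|f(y)-f(z)|$ differs from $|yz|$ by at most $\eta\sigma$ for all $y,z$ in this set.

**Lemma 1.** *Let $0<\eta\le1$ and $0<s\le\sigma$. If $Y\subseteq\Gamma$ is $s$-separated and contains no $(\sigma,\eta)$-flat point, then*
$$|Y|\le1+1200\,\frac{\Phi(\eta s/5)-\Phi(4\sigma)}{\eta s}.$$

**Proof.** Put $\varepsilon=\eta s/5$ and $\alpha=\eta\sigma/5$, so that $\varepsilon\le\alpha\le\sigma/5$. Take any $\varepsilon$-core $(T,g)$ and let $\delta=|T|-\Phi(4\sigma)$. Thus no $4\sigma$-core is shorter than $T$ by more than $\delta$. It suffices to prove that $|Y|\le1200\,\delta/(\eta s)$ whenever $|Y|\ge2$.

**1st step: the top of the tree consists of few paths.** Root $T$. Let $T'$ be the subtree formed by the root and all points having a descendant at distance at least $\alpha$. Every point of $T$ is within $\alpha$ of $T'$. Hence $T'$ is a $2\alpha$-core, and $|T|-|T'|\le\delta$.

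Below each non-root leaf of $T'$ there is a path of length $\alpha$ outside $T'$, and these paths are disjoint. So $T'$ has at most $\delta/\alpha$ such leaves. The set $M$ consisting of the root, the leaves and the branching points of $T'$ therefore has size at most $1+2\delta/\alpha$.

**2nd step: the paths have few bends.** For $t\in T'$ with $d_T(t,M)>3\sigma$, let $J_t$ be the arc of $T'$ of length $6\sigma$ centred at $t$. Such a point $t$ is a *bend*

- of type 1 if some $u(t)\in T'\setminus J_t$ satisfies $|g(t)g(u(t))|\le2\sigma$;
- of type 2 if some $u,v\in J_t$ satisfy $|g(u)g(v)|<d_T(u,v)-\alpha$.

For $j=1,2$, let $Z_j$ be a maximal set of bends of type $j$ at mutual $d_T$-distance more than $6\sigma$. The arcs $J_t$ with $t\in Z_j$ are disjoint.

For each $t\in Z_2$, replace the arc from $u$ to $v$ by an edge of length $|g(u)g(v)|$, mapped onto the corresponding segment. Contract this edge if its length is $0$. Every removed point is within $3\sigma$ of a remaining one, so $T'$ becomes a $4\sigma$-core. Each replacement saves at least $\alpha$. Hence $|Z_2|\le\delta/\alpha$.

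For type 1, form a graph on $Z_1$ by joining $t$ to $t'$ when $u(t)\in J_{t'}$. Each $t$ gives rise to at most one edge, so every subgraph has at most as many edges as vertices. The graph is therefore $3$-colourable and has an independent set $Z'$ of size at least $|Z_1|/3$.

Start again from $T'$ and process the points $t\in Z'$ in turn. Add an edge of length $2\sigma$ from $t$ to $u(t)$, mapped affinely onto the segment between their images. By independence, earlier operations have neither deleted $u(t)$ nor touched $J_t$. The new cycle therefore contains one of the two halves of $J_t$. Deleting the interior of this half restores a tree, with a net saving of $\sigma$.

Every deleted point is within $3\sigma$ of a point of $Z'$, and these points remain. So the final tree is a $4\sigma$-core, which gives $|Z_1|\le3\delta/\sigma\le\delta/\alpha$.

The set $S=M\cup Z_1\cup Z_2$ cuts $T'$ into $|S|-1\le4\delta/\alpha$ arcs. Hence the set $B$ of points of $T'$ within $7\sigma$ of $S$ has length at most $14\sigma\cdot4\delta/\alpha=280\,\delta/\eta$.

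**3rd step: points hanging far from $S$ are flat.** For $y\in\Gamma$, choose $\tau(y)\in T$ whose image is within $\varepsilon$ of $y$. Let $\pi(y)$ be the point of $T'$ closest to $\tau(y)$ in $T$. Then $g(\pi(y))$ is within $2\alpha$ of $y$.

Suppose that $t=\pi(x)$ satisfies $d_T(t,S)>6\sigma$. By maximality of $Z_1$ and $Z_2$, the point $t$ is not a bend. If $y\in\Gamma$ and $|xy|\le\sigma$, then $|g(t)g(\pi(y))|\le\sigma+4\alpha\le2\sigma$, so $\pi(y)\in J_t$. Let $f(y)$ be the position of $\pi(y)$ along $J_t$. For two such points $y,z$, the number $|f(y)-f(z)|$ is within $\alpha$ of $|g(\pi(y))g(\pi(z))|$, which is within $4\alpha$ of $|yz|$. As $5\alpha=\eta\sigma$, the point $x$ is $(\sigma,\eta)$-flat.

It follows that $d_T(\pi(y),S)\le6\sigma$ for all $y\in Y$. The points $\tau(y)$ with $y\in Y$ are at mutual distance more than $s-2\varepsilon>s/2$ in $T$. The balls of radius $s/4$ around them are thus disjoint, and each has length at least $s/4$ because $|Y|\ge2$. A point of $T'$ in the ball around $\tau(y)$ is within $s/4$ of $\pi(y)$, so it lies in $B$. Therefore
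$$|Y|\,s/4\le(|T|-|T'|)+280\,\delta/\eta\le281\,\delta/\eta. \qquad\square$$

For the rest of Section 3, fix a rank $i$ and write
$$\rho=\rho_i,\qquad \lambda=\rho/K,\qquad R=2N\rho,\qquad \varphi=\frac1{100K}.$$

In Euclidean space, flatness at consecutive scales determines a direction.

**Definition 6 (Regular point).** Let $E$ be Euclidean. A point $x\in X$ is *regular* if there is a line $\Lambda_x$ through $x$ that makes an angle at most $\varphi$ with the line $xy$ for every $y\in X$ with $\lambda/100\le|xy|\le R$.

**Lemma 2.** *If $E$ is Euclidean, a $\lambda$-separated set of non-regular points has size $O\big((1+K^3\Delta_i/\lambda)\log N\big)$.*

**Proof.** Let $s=\lambda/100$, $\eta=K^{-3}$ and $J=\lceil\log(R/s)\rceil=O(\log N)$. For $1\le j\le J$, apply Lemma 1 with $\sigma=2^js$. Both $\eta s/5$ and $4\sigma$ lie in the range of rank $i$. So all but $J(1+1200\Delta_i/(\eta s))$ points of the set are $(2^js,\eta)$-flat for every such $j$. It remains to show that a point $x$ with this property is regular.

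Let $\sigma$ be one of these scales. Take $y,z\in\Gamma$ at distances in $[\sigma/2,\sigma]$ from $x$, and let $\theta=\angle yxz$. By flatness, $|yz|$ is within $3\eta\sigma$ of either $|xy|+|xz|$ or $\big||xy|-|xz|\big|$. Squaring and using the law of cosines gives
$$2|xy|\,|xz|\,(1-|\cos\theta|)\le12\eta\sigma^2.$$
Thus $\sin^2\theta\le48\eta$, and the lines $xy$ and $xz$ make an angle at most $11\sqrt\eta$.

Let $\Lambda_x$ join $x$ to a point of $\Gamma$ at distance $s$ from $x$. If there is no such point, then by connectedness Definition 6 holds vacuously. Now let $y\in X$ satisfy $2^js\le|xy|\le2^{j+1}s$ with $0\le j<J$. As $\Gamma$ is connected, it has points at each of the distances $s,2s,\dots,2^js$ from $x$. Passing through these points, we find that the angle between $\Lambda_x$ and $xy$ is at most $11J\sqrt\eta$. This is at most $\varphi$ for large $n$. $\square$

### 3.2 One rank of an insertion tour

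The *rank of a point* $p$ is the rank of $r(p)$. Let $C_i$ be the total cost of the insertions that replace an edge whose length lies in the range of rank $i$.

We will use the following Euclidean inequality:
$$\angle uxv\ge\pi-\theta\quad\Longrightarrow\quad|ux|+|xv|-|uv|\le\frac{\theta^2}{2}\min(|ux|,|xv|). \tag{2}$$
Indeed, for $0\le\theta\le\pi$, projection on the line $xv$ gives $|uv|\ge|xv|+|ux|\cos\theta$, and the roles of $u$ and $v$ can be exchanged.

**Lemma 3.** *Let $E$ be Euclidean. In an insertion tour of length $L$, the points of rank $i$ have total cost at most*
$$40W+\frac{4C_i}{K}+\frac{2L}{N}+O\big((\rho_i+K^4\Delta_i)\log N\big).$$

The idea is that the edge $e_p$ covers a stretch of line next to $p$, on which later insertions are too cheap to have rank $i$. The same stretch can be paid for again only after this edge has been dragged away. Dragging it away costs far more than $p$ did.

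**Proof.** Each point of rank $i$ has cost in $(2\lambda,2\rho]$. Call such a point $p$ *good* if it is regular and $m(p)\le N\rho$.

**1st step: points that are not good.** By Remark 2, the points of rank $i$ are $\lambda$-separated. By Lemma 2, the non-regular ones cost $O((\rho+K^4\Delta_i)\log N)$ in total.

Let $U$ be the set of points $p$ with $m(p)>N\rho$. If $|U|\ge2$, then $U$ cuts the final tour into $|U|$ arcs. Consider one arc, and let $p$ be the later of its ends. Insertions preserve the cyclic order, so the arc contains one of the two neighbours that $p$ had when it was inserted. Its length is therefore more than $N\rho$. Hence $|U|\le L/(N\rho)$, which also holds when $|U|\le1$. The points of rank $i$ in $U$ thus cost at most $2L/N$.

To treat the good points we need some terminology. Let $x$ be good. All points earlier than $x$ are at distance more than $\lambda$ from it. Those within distance $R$ therefore lie in the two cones of apex $x$, axis $\Lambda_x$ and half-angle $\varphi$. We call these cones the *sides* of $x$. Two points on the same side subtend an angle at most $2\varphi$ at $x$, and two points on opposite sides subtend at least $\pi-2\varphi$.

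An edge *spans* $x$ if its ends are earlier than $x$, within distance $R$ of $x$, and on opposite sides of $x$. A good point $p$ is *reopened* if $e_p$ spans some good point $x_p$ with $|px_p|\le\rho$. We fix one such $x_p$ for each reopened $p$.

**2nd step: good points that are not reopened.** Take a maximal $\rho$-separated set of good points. It has at most $2W/\rho$ elements by Remark 1. Let $x$ be one of them, and let $P$ be the set of good points within $\rho$ of $x$ that are not reopened. We show that $P$ costs at most $20\rho$, which gives the term $40W$.

Let $f$ be the coordinate along $\Lambda_x$ given by orthogonal projection, with $f(x)=0$. Every $z\in X$ with $|xz|\le R$ is within $\varphi|xz|+\lambda/100$ of $\Lambda_x$. Suppose that $y,z\in X$ satisfy $|xy|\le\rho$, $|xz|\le R$ and $|yz|\ge\lambda$. Then the component of $z-y$ orthogonal to $\Lambda_x$ has norm at most
$$\varphi(2\rho+|yz|)+\lambda/50\le|yz|/20.$$
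Consequently,
$$|f(y)-f(z)|\ge0.99\,|yz|,\quad\text{and $yz$ makes an angle less than $\pi/4$ with }\Lambda_x. \tag{3}$$

For $p\in P$, this gives $|f(a_p)-f(p)|\ge0.99\,r(p)$. Let $I_p$ be the interval of length $r(p)/4$ that starts at $f(p)$ and extends towards $f(a_p)$. We claim that these intervals are disjoint.

Suppose that $I_p$ meets $I_q$, with $q$ later than $p$, and put $t=|f(p)-f(q)|$. By (3) and Remark 2, $t\ge0.99\,r(q)$. So $f(q)$ is within $r(q)/4<t/3$ of $I_p$. It follows that $f(q)$ lies on the same side of $f(p)$ as $I_p$, and that $t\le r(p)/4+t/3$, that is, $t\le3r(p)/8$.

Thus $|pq|\le\rho$, and $f(q)$ lies strictly between $f(p)$ and $f(a_p)$. The points $p$ and $a_p$ are earlier than $q$, and their distances from $q$ lie between $\lambda$ and $R$. By (3), the angle $\angle pqa_p$ is obtuse. Hence $e_p$ spans $q$ and $p$ is reopened, a contradiction.

The disjoint intervals $I_p$ lie in $[-5\rho/4,5\rho/4]$, and $c(p)$ is eight times the length of $I_p$. So $P$ costs at most $20\rho$.

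**3rd step: reopening a point is expensive.** Put $H=K\rho=K^2\lambda$. Let $p$ be reopened and write $x=x_p$. We construct a sequence of edges $e^0=e_p,e^1,\dots,e^k$, each a child of the previous one, with two properties:

- **(a)** each $e^j$ spans $x$, has an end within $2H$ of $x$, and has length in $(\lambda,R]$;
- **(b)** each $e^j$ is replaced at some time, and these replacements cost more than $H$ in total.

We call this sequence the *chain* of $p$.

Let $\gamma_j$ be the total cost of replacing $e^0,\dots,e^{j-1}$. We maintain that $e^j=uv$ spans $x$ and that
$$\gamma_j\le H,\qquad |uv|\le N\rho+\gamma_j,\qquad \min(|ux|,|vx|)\le\rho+\gamma_j. \tag{4}$$
This holds for $j=0$, and it implies (a).

The edge $uv$ is created before $x$ arrives. If it were still present at that time, (2) would give $c(x)\le2\varphi^2\cdot2H<\lambda$, whereas $c(x)>2\lambda$. So $uv$ is replaced by the insertion of a point $q$ earlier than $x$. If $\gamma_j+c(q)>H$, we stop.

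Otherwise, both children of $uv$ have length at most $|uv|+c(q)\le N\rho+\gamma_{j+1}$. In particular $|qx|\le N\rho+3H\le R$. Hence $q$ lies on one side of $x$, say the side of $u$. We take $e^{j+1}=qv$, which spans $x$. To maintain (4), it remains to prove that $|qx|\le|ux|+c(q)$.

Consider the unit vectors $\nu=(u-v)/|uv|$ and $\nu'=(q-x)/|qx|$. The vectors $u-x$, $x-v$ and $q-x$ lie in a common convex cone of half-angle $\varphi$. So do $\nu$ and $\nu'$, and therefore $\|\nu-\nu'\|\le2\varphi\le1$. Using $|ux|\ge\langle u-x,\nu'\rangle$ and $|qv|\ge\langle q-v,\nu\rangle$, we obtain
$$|qx|-|ux|\le\langle q-u,\nu'\rangle\le\langle q-u,\nu\rangle+|uq|\le|qv|-|uv|+|uq|=c(q).$$
There are finitely many insertions, so the construction stops, and then (b) holds.

**4th step: an edge lies in at most two chains.** Suppose that the chains of $p$ and $q$ share an edge, with $p$ earlier than $q$. We claim that
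$$m(q)>1000H\qquad\text{and}\qquad|x_pa_q|\le2H. \tag{5}$$

Write $x=x_p$ and $a=a_q$, and let $ab$ be the edge replaced by $q$. Both $e_p$ and $e_q$ are ancestors of the shared edge, possibly equal to it, and $e_p$ is the older one. So the chain of $p$ contains both $e_q=qa$ and its parent $ab$. These two edges span $x$, which means that $q$ and $b$ lie on the side of $x$ opposite to $a$.

The triangle $axq$ has an angle at least $\pi-2\varphi$ at $x$. Hence $\angle aqx\le2\varphi$ and $|qx|<|qa|\le|qb|$. In the triangle $xqb$, the angle at $x$ is at most $2\varphi$, and the angle at $b$ is no larger because $|qx|<|qb|$. Thus $\angle xqb\ge\pi-4\varphi$. This gives
$$|bx|\ge|qb|\ge m(q)\qquad\text{and}\qquad\angle aqb\ge\pi-6\varphi.$$

By (2), we have $2\lambda<c(q)\le18\varphi^2m(q)$, so $m(q)>1000H$. By (a), one end of $ab$ is within $2H$ of $x$. This end cannot be $b$, so it is $a$. This proves (5).

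Now suppose that the chains of three points $p,q,q'$, in order of insertion, share an edge. Applying (5) to the three pairs gives
$$1000H<|qa_q|\le|qx_q|+|x_qa_{q'}|+|a_{q'}x_p|+|x_pa_q|\le\rho+6H,$$
a contradiction.

By (a), every insertion that replaces an edge of a chain is counted in $C_i$. By (b), there are therefore at most $2C_i/H$ reopened points. They cost at most $2\rho\cdot2C_i/H=4C_i/K$, which completes the proof. $\square$

### 3.3 One rank of a 2-optimal tour

Here the norm is arbitrary, and the *rank of an edge* is the rank of its length. An edge $(a,b)$ has *tail* $a$ and *head* $b$.

**Lemma 4.** *If $X$ has doubling constant $D$, the edges of rank $i$ in a 2-optimal tour have total length at most*
$$24W+O\big(D^3(\rho_i+K\Delta_i\log K)\big).$$

**Proof.** In this proof, flat means $(2\rho,\eta)$-flat with $\eta=1/(20K)$. The error allowed by Definition 5 is then $\xi=\lambda/10$.

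**1st step: edges whose tail is not flat.** This step is a packing argument of the kind used in [5]. Split these edges into $O(\log K)$ classes with lengths in $(\ell,2\ell]$, where $\ell=2^j\lambda<\rho$ and $j\ge0$. In one class, let $Y$ be a maximal $(\ell/2)$-separated set of tails. Both $\eta\ell/10$ and $8\rho$ lie in the range of rank $i$, so Lemma 1 gives $|Y|=O(1+K\Delta_i/\ell)$.

For $y\in Y$, consider the edges of the class whose tail is within $\ell/2$ of $y$. Their heads are within $4\ell$ of $y$, so they are covered by $D^3$ balls of radius $\ell/2$. Two such edges $(a,b)$ and $(a',b')$ with heads in the same ball would satisfy $|aa'|+|bb'|\le2\ell<|ab|+|a'b'|$, contrary to 2-optimality.

The class thus has total length at most $2\ell D^3|Y|=O(D^3(\ell+K\Delta_i))$. Summing over the classes gives the error term.

**2nd step: edges whose tail is flat.** Take a maximal $\rho$-separated set of their tails. It has at most $2W/\rho$ elements. Let $x$ be one of them, and let $f$ witness its flatness, with $f(x)=0$. It suffices to show that the edges of rank $i$ with tail within $\rho$ of $x$ have total length at most $12\rho$.

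Each such edge $(a,b)$ has both ends in the domain of $f$. It defines an interval with ends $f(a)$ and $f(b)$, directed to the left or to the right. If two intervals of the same direction overlap in a length $\omega>0$, then
$$|f(a)-f(a')|+|f(b)-f(b')|=|f(a)-f(b)|+|f(a')-f(b')|-2\omega.$$
Hence $|aa'|+|bb'|\le|ab|+|a'b'|+4\xi-2\omega$, and 2-optimality forces $\omega\le2\xi$.

Shorten each interval by $\xi$ at both ends. Intervals of the same direction now have disjoint interiors and lie in $[-2\rho,2\rho]$. The interval of $(a,b)$ still has length at least $|ab|-3\xi\ge0.7\,|ab|$. The edges therefore have total length at most $2\cdot4\rho/0.7<12\rho$. $\square$

## 4. Main results

We now sum over the $h$ ranks. The main terms give $O(hW)$. The terms in $\Delta_i$ lose a power of $K$, but by (1) this loss is paid only a constant number of times in total.

**Theorem 1.** *For every set of $n$ points in a Euclidean space of any dimension, every insertion tour has length $O(\log n/\log\log n)\cdot\mathrm{OPT}$. The constant is absolute, and the bound is tight in every dimension $d\ge2$.*

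**Proof.** Let $L$ be the length of the tour. Each point without a rank costs at most $2W/n$, so these points cost at most $2W$ together. Every number lies in at most $20$ ranges, so $\sum_iC_i\le20L$. Also $\sum_i\rho_i\le2W$. Summing Lemma 3 and using (1) gives
$$L\le2W+40hW+O(K^4\log N)\,W+\Big(\frac{80}{K}+\frac{2h}{N}\Big)L.$$
The coefficient of $L$ on the right tends to $0$, and $K^4\log N=N^{4/5}\log N=o(h)$. As $W\le\mathrm{OPT}$, we conclude that
$$L\le(200+o(1))\,\frac{\log n}{\log\log n}\,\mathrm{OPT}.$$
The planar examples of [1, 2] show that the order of growth cannot be improved. $\square$

**Theorem 2.** *In an $n$-point metric space of doubling constant $D$, every 2-optimal tour has length*
$$O\Big(\frac{\log n}{\log\log n}+D^3(\log n)^{1/5}\log\log n\Big)\cdot\mathrm{OPT}.$$
*In particular, for fixed $d$, the ratio of 2-Opt in $\mathbb R^d$ is $O(\log n/\log\log n)$ for every norm. This is tight for the Euclidean norm when $d\ge2$.*

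**Proof.** The edges without a rank have total length at most $W$. By Lemma 4 and (1), the tour has length at most
$$W+24hW+O(D^3K\log K)\,W,$$
which is the stated bound. In $\mathbb R^d$ we take $D=5^d$. Tightness follows from the planar examples of [5]. $\square$

The bound of Theorem 2 also applies to any local search whose moves include those of 2-Opt, such as $k$-Opt.

## 5. Perspectives

For both heuristics, the lower bounds found in the plane in the 1990s give the true order of growth in every fixed Euclidean dimension $d\ge2$. Three related questions are not settled here.

**Open question 1.** Is the $O(\log n)$ bound of [12] attained in general metric spaces?

Lemma 1 holds in every metric space, but Lemma 3 depends on (2). That inequality bounds a detour in terms of the distance to the nearer end of an edge, however far away the other end is. We have no substitute for it in general metrics.

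**Open question 2.** What is the worst-case expected ratio of random insertion in the Euclidean plane?

Theorem 1 lowers the upper bound to $O(\log n/\log\log n)$ without using the randomness of the order. Azar [1] proved a lower bound of $\Omega(\log\log n/\log\log\log n)$.

**Open question 3.** How does the ratio of 2-Opt in Euclidean $\mathbb R^d$ depend on $d$?

By Theorem 2, it remains $O(\log n/\log\log n)$ while $d$ is at most a small constant times $\log\log n$. Beyond that point, the term in $D^3$ dominates our bound.
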